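# Multimer phases of the asymmetric Hubbard chain at arbitrarily weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Hubbard model with a light and a heavy species, in the limit where the interaction $U$ and the hopping ratio $\eta$ both vanish at fixed $U^2\ln(1/|U|)/\eta$. We prove that the ground-state energy is then given exactly by a variational problem for the Harper operator. Mode locking appears as a plateau of the heavy density at $n_\downarrow=p\,n_\uparrow$, with a width proportional to $\eta$. At low density we prove that the plateau exists for trimers ($p=2$) and for every sufficiently large $p$. The trimer region thus reaches the corner $U=\eta=0$, between a compressible and a phase-separated regime. At total density $n\ge1.45$ the trimer plateau is absent. We also show that the heavy density oscillates at twice the Fermi momentum of the light species.

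## I. Introduction

Two one-dimensional quantum liquids with commensurate densities can lock together, leaving a single sound mode. Burovski, Orso and Jolicoeur [1] proposed that fermions of unequal masses thereby form liquids of multimers, made of $p$ heavy and $q$ light particles. Density-matrix renormalization group (DMRG) calculations found the trimer liquid in the asymmetric attractive Hubbard model [2,3], also in a trap [4]. Reference [2] reports signs of larger multimers at intermediate coupling.

Roux, Burovski and Jolicoeur [3] developed the bosonization theory of these phases and computed the trimer phase diagram. Their theory does not decide when the Hubbard model locks: the locking operator has dimension $p^2+q^2\ge5$ at the free point and is irrelevant there. They left open whether the trimer phase survives as $U\to0$ or ends at a tricritical point. They also observed that the heavy density oscillates at $2k_\uparrow$, which they could account for only by a phenomenological strong-coupling picture.

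The closest work at weak coupling rests on the Peierls instability. Freericks, Gruber and Macris [5] treated immobile heavy particles ($\eta=0$) at rational densities by nearly degenerate perturbation theory. They found crystals and phase separation governed by the energy $U^2\ln(1/|U|)$. Givois, Tononi and Petrov [6] found a density wave of large clusters in a mean-field theory. Their Thomas–Fermi treatment of the heavy atoms makes $p$ continuous, so it gives no locking. A related instability occurs in Bose–Fermi mixtures [7].

Here we keep the heavy particles fully quantum and let their kinetic energy compete with the Peierls energy. We obtain the equation of state from matching upper and lower bounds, and derive mode locking from it without assuming an effective field theory. The theorems concern the limit $U\to0$, taken after the thermodynamic limit. At a fixed small $U$ they show that the plateau is flat up to an error that vanishes with $U$. We do not prove that it is exactly flat there.

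The paper has two parts. Section II derives the limiting equation of state and the locking criterion. Section III applies them to trimers, larger multimers, the phase diagram and the density correlations.

## II. Weak-coupling analysis

### A. Model and scaling limit

The Hamiltonian on a ring of $L$ sites is

$$
H=T_\uparrow+\eta T_\downarrow+U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad T_\sigma=-\sum_x(c^\dagger_{x+1,\sigma}c_{x\sigma}+\text{h.c.}).
$$

We fix the light density $n_\uparrow=\rho\in(0,\tfrac12)$ and write $n_\downarrow=\nu$. Define

$$
Q=2k_\uparrow=2\pi\rho,\qquad v=2\sin\pi\rho,\qquad \Lambda=\ln\frac1{|U|},\qquad \kappa=\frac{U^2\Lambda}{2\pi v\,\eta}. \tag{1}
$$

We let $U\to0$ at fixed $\kappa>0$. The sign of $U$ plays no role.

Let $e(\rho,\nu)$ be the ground-state energy per site for $L\to\infty$, which is convex in $\nu$. Let $e_0=-(2/\pi)\sin\pi\rho$ be its value without heavy particles. Set

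$$
f_U(\nu)=\frac{e(\rho,\nu)-e_0-U\rho\nu}{\eta},\qquad \omega_U(\mu)=\min_\nu\,[f_U(\nu)-\mu\nu].
$$

The physical chemical potential of the heavy species is $U\rho+\eta\mu$.

The limit involves the Harper operator

$$
(h\psi)_x=-\psi_{x+1}-\psi_{x-1}-2V\cos(Qx+\theta)\,\psi_x. \tag{2}
$$

Let $N(E)$ be its integrated density of states, a continuous function, and let $\Omega(V,\theta,\mu)=-\int_{-\infty}^\mu N(E)\,dE$.

We denote by $E_\ell(V,\theta,\mu)$ the grand-canonical ground-state energy of fermions with Hamiltonian (2) on an open chain of $\ell$ sites. Cutting a bond changes this energy by at most 1. It follows that $E_\ell/\ell\to\Omega$ uniformly in $\theta$ and in bounded $V$, by periodicity for rational $\rho$ and by equidistribution for irrational $\rho$.

**Theorem 1.** *For all $\rho\in(0,\frac12)$, $\kappa>0$ and $\mu$,*

$$
\lim_{U\to0}\omega_U(\mu)=\omega(\mu)\equiv\min_{V\ge0,\ \theta}F,\qquad F=\frac{V^2}{\kappa}+\Omega(V,\theta,\mu). \tag{3}
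$$

Both $\Omega$ and $E_\ell/\ell$ change by at most $2V$ when the potential is switched on, so all minima lie in $V\le2\kappa$.

The theorem also gives $f_U(\nu)\to f(\nu)=\sup_\mu[\omega(\mu)+\mu\nu]$ for $0<\nu<1$. Indeed, concave functions converge locally uniformly, and $f_U(0)=f_U(1)=0$ keeps the maximizing $\mu$ bounded.

The next three subsections prove the theorem. Constants $C$ do not depend on $U$ or $L$, and $L\to\infty$ is taken first.

### B. Elimination of the light fermions

The operator

$$
X=T_\uparrow+U\sum_x(n_{x\uparrow}-\rho)\,n_{x\downarrow}
$$

commutes with all heavy occupation numbers. We may therefore bound it at a fixed heavy configuration $m_x\in\{0,1\}$.

Write the one-body density matrix of the light fermions as $P+D$, where $P$ projects on the free Fermi sea. Label its empty and occupied subspaces by $+$ and $-$. The Pauli condition $(P+D)^2\le P+D$ is equivalent to

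$$
R\equiv D_{++}-D_{--}\ge D^2. \tag{4}
$$

This inequality is a standard tool for perturbations of a Fermi sea [8].

Let $\xi_k$ be the band energy measured from the Fermi level, and put $K=\sum_k|\xi_k|R_{kk}$ and $d=\operatorname{Tr}R$. Up to $o(L)$,

$$
\langle X\rangle-Le_0=K+U\operatorname{Tr}(mD).
$$

We use three estimates.

1. Since $0\le m\le1$, the blocks $D_{++}$ and $D_{--}$ contribute at least $-|U|d$ to the last term.
2. Since $0\le R_{kk}\le1$, we have $ad-K\le\sum_k(a-|\xi_k|)_+\le Ca^2L$ for $a>0$.
3. By (4), $K+|U|d\ge\sum_{k\in+,\,k'\in-}(\xi_k-\xi_{k'}+2|U|)\,|D_{kk'}|^2$.

For $0<s<1$, the first estimate gives

$$
K+U\operatorname{Tr}(mD)\ge(1-s)(K+|U|d)+2U\operatorname{Re}\sum_{k\in+,\,k'\in-}m_{k'k}D_{kk'}+(sK-2|U|d).
$$

We apply the second estimate to the last bracket, with $a=2|U|/s$. In the other terms we apply the third and complete the square. With $\hat m(q)=\sum_xm_xe^{-iqx}$, this yields

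$$
\langle X\rangle-Le_0\ge-\frac{U^2}{1-s}\,\frac1L\sum_q\chi(q)\,|\hat m(q)|^2-\frac{CU^2L}{s}. \tag{5}
$$

Here $\chi$ is even, and for $0\le q\le\pi$ and $L\to\infty$,

$$
\chi(q)=\int_{|\pi\rho-q/2|}^{\pi\rho+q/2}\frac{dy}{2\pi}\,\frac1{4\sin(q/2)\sin y+2|U|}\le\frac1{4\pi v}\ln\frac1{|q-Q|+|U|}+C. \tag{6}
$$

The logarithm comes from the lower endpoint near $q=Q$. The integral is bounded elsewhere.

Fix a length $\ell$ and introduce the local amplitude of the heavy density wave,

$$
A_x=\frac1\ell\sum_{y=0}^{\ell-1}e^{-iQy}\,n_{x+y,\downarrow}.
$$

The Fejér kernel $J(q)=|\ell^{-1}\sum_{y=0}^{\ell-1}e^{iqy}|^2$ satisfies $J(q)\ge1-\ell^2q^2/12$ and

$$
\frac1L\sum_qJ(q\mp Q)\,|\hat m(q)|^2=\sum_x|A_x|^2.
$$

If $|q-Q|\ge1/(\ell\sqrt\Lambda)$, the logarithm in (6) is at most $\ln(\ell\sqrt\Lambda)$. Otherwise it is at most $\Lambda\le\Lambda J(q-Q)+1$. The same holds near $-Q$.

We insert these bounds in (5), use $L^{-1}\sum_q|\hat m(q)|^2\le L$ and $|A_x|\le1$, and choose $s=\Lambda^{-1/2}$. The result is the operator inequality

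$$
X\ge Le_0-\eta\kappa\sum_x|A_x|^2-C_\ell\,U^2\Lambda^{1/2}L. \tag{7}
$$

The last term is $o(\eta)L$ as $U\to0$.

### C. Reduction to a single harmonic

It remains to bound

$$
\mathcal H=T_\downarrow-\mu N_\downarrow-\kappa\sum_x|A_x|^2.
$$

For large $\ell$ this is a weak long-range interaction, and we follow the idea of the Kac limit [9].

Let $\mathcal H_x=T_x-\mu N_x-\kappa\ell|A_x|^2$, where $T_x$ and $N_x$ are the hopping and the particle number inside the block $[x,x+\ell-1]$. Then

$$
\mathcal H=\frac1\ell\sum_x\mathcal H_x+\frac{T_\downarrow}{\ell},\qquad T_\downarrow\ge-L.
$$

For complex $z$, define the diagonal operator $g_z=(\ell/\pi)^{1/2}e^{-\ell|A_x-z|^2/2}$. It obeys

$$
\int d^2z\,g_z^2=1,\qquad \int d^2z\,g_z^2\,|A_x-z|^2=\frac1\ell.
$$

A hop changes $A_x$ by an amount $\delta A$ with $|\delta A|\le2/\ell$. The operation $\int d^2z\,g_z(\cdot)g_z$ multiplies the corresponding bond term by $e^{-\ell|\delta A|^2/4}\ge1-1/\ell$. It therefore changes $T_x$ by at most 1 in norm.

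Using $-|A|^2=|z|^2-2\operatorname{Re}\bar zA-|A-z|^2$, we obtain

$$
\mathcal H_x\ge\int d^2z\;g_z\left[T_x-\mu N_x-2\kappa\ell\operatorname{Re}\bar zA_x+\kappa\ell|z|^2\right]g_z-\kappa-1.
$$

The bracket describes free fermions with Hamiltonian (2), where $V=\kappa|z|$ and $\theta=\arg z$. Hence

$$
\frac{\mathcal H}{L}\ge\min_{V,\theta}\left[\frac{V^2}\kappa+\frac{E_\ell(V,\theta,\mu)}{\ell}\right]-\frac{\kappa+2}{\ell}. \tag{8}
$$

We combine (7) and (8), let $U\to0$ and then $\ell\to\infty$. This gives $\liminf\omega_U\ge\omega$.

### D. Upper bound

Let $(V,\theta)$ minimize $F$. Put the heavy fermions in the ground state of (2) on the ring, with $Q$ replaced by $Q_L=2\pi N_\uparrow/L$. For rational $\rho$ we choose $Q_L=Q$. For irrational $\rho$ the replacement does not change the limiting energy, because $E_\ell$ is continuous in $Q$ and converges uniformly in $\theta$. Set

$$
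u=\frac1L\Big|\sum_x\langle n_{x\downarrow}\rangle e^{-iQ_Lx}\Big|\le1.
$$

For the light fermions, group the momenta into pairs $(k,k-Q_L)$ with $|k-\pi\rho|<\pi\rho/2$. The Fermi sea contains exactly one member of each pair, and the heavy density couples the two members with strength $|U|u$. We occupy the lower eigenvector of each $2\times2$ block and leave the rest of the sea unchanged.

In this product state, $\langle X\rangle/L$ lies below $e_0$ by

$$
\int_{-\pi\rho/2}^{\pi\rho/2}\frac{dy}{2\pi}\left[\sqrt{v^2\sin^2y+U^2u^2}-v|\sin y|\right]\ge\frac{U^2u^2\Lambda}{2\pi v}-CU^2=\eta\kappa u^2-CU^2.
$$

Since $-\kappa u^2\le V^2/\kappa-2Vu$, we get $\omega_U\le F+C\kappa/\Lambda$. This proves Theorem 1. ∎

### E. Mode-locking mechanism

We call $N(\mu)$ the density of a minimizer of $F$. As a function of $\mu$, $F$ is concave and touches $\omega$ from above, so $-N(\mu)$ is a slope of $\omega$. By compactness, both one-sided slopes of $\omega$ are attained by minimizers. Three consequences follow.

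*Plateaus.* Suppose that for every $\mu$ in an open interval $I$ some minimizer has density $\nu$. Then $\omega$ is linear on $I$, and we say that there is a plateau at $\nu$. By Theorem 1 and concavity, the heavy density of the Hubbard ground state tends to $\nu$, uniformly on compact subsets of $I$. Moreover,

$$
\lim_{\delta\to0}\ \lim_{U\to0}\ \frac{e(\rho,\nu+\delta)+e(\rho,\nu-\delta)-2e(\rho,\nu)}{\eta\,\delta}\ge|I|. \tag{9}
$$

For $\nu=2\rho$, the left side is the trimer gap of Refs. [2,3] in units of $\eta$, measured by adding and removing $\delta L$ heavy particles instead of one.

*Selection rule.* Conversely, let $\omega$ be linear on $I$, and take a minimizer at one point of $I$. Its $F$ lies above $\omega$ and, by concavity, below its own tangent, which is $\omega$. Thus $F=\omega$ on $I$, and $I$ lies in a spectral gap of (2).

The gap-labelling theorem [10] states that $N\in\mathbb Z+\rho\mathbb Z$ in a gap. For irrational $\rho$, a plateau at $\nu=(p/q)\rho$ with coprime $p,q$ therefore requires $q=1$. Only multimers with one light fermion can lock at order $\eta$.

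*Phase separation.* If no minimizer at any $\mu$ has density $\nu$, then $\nu$ lies strictly inside a density jump of $\omega$.

## III. Multimer formation in the asymmetric Hubbard model

A spectral gap of (2) does not suffice for a plateau. The *global* minimizer of $F$ must have its Fermi level in that gap, since otherwise phase separation wins. We now show that this happens.

**Theorem 2.** *Write $\kappa=4\pi^2\rho\,\gamma$, that is,*

$$
\eta=\frac{U^2\ln(1/|U|)}{8\pi^3v\rho\,\gamma}.
$$

*Assume either that*

*(a) $p=2$ and $1/\ln3<\gamma\le1$, or that*

*(b) $p$ is a sufficiently large integer and $\gamma=3\pi p/8$.*

*Then for all sufficiently small $\rho$ there is a plateau at $n_\downarrow=p\,n_\uparrow$. The same holds for all $\gamma$ in a neighborhood of the chosen value.*

### A. Low-density limit

Put $V=Q^2W$ and $\mu=-2+Q^2\lambda$. In the variable $\varphi=Qx+\theta$, the operator $(h+2)/Q^2$ is the finite-difference version of the Mathieu operator

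$$
M_W=-\partial_\varphi^2-2W\cos\varphi.
$$

Let $\mathcal N_W(E)$ be the number of states of $M_W$ per period below $E$. It equals $p$ in the $p$th gap.

Over a fixed number of periods, the lattice solutions and their difference quotients converge to Mathieu solutions as $\rho\to0$. The convergence is uniform in $\theta$, in bounded $(W,\lambda)$ and in normalized initial data. By Sturm's theorem, $N$ is the density of sign changes of a solution, and these are counted by the polar angle of $(\psi',\psi)$ in units of $\pi$. Hence $N/\rho\to\mathcal N_W$, and

$$
\frac{F}{\rho Q^2}\longrightarrow\mathcal F(W,\lambda)=\frac{W^2}\gamma-\int_{-\infty}^\lambda\mathcal N_W(E)\,dE \tag{10}
$$

locally uniformly. The minimizing $W$ stay bounded, because

$$
\Omega(V,\theta,\mu)\ge\Omega(0,0,\mu+2V)\ge-C(\mu+2+2V)_+^{3/2}. \tag{11}
$$

Inside the $p$th gap, the period map of the Mathieu equation is hyperbolic. It sends some closed interval $\mathcal J$ of angles into the interior of $\mathcal J+p\pi$. This is an open condition, so the lattice equation inherits it for small $\rho$. Therefore $N=p\rho$ holds *exactly*, uniformly on compact subsets of the gap.

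It is thus enough to find one $\lambda$ that lies in the open $p$th gap of $M_W$ for every minimizer $W$ of $\mathcal F$. By compactness, the lattice minimizers then have density $p\rho$ for all nearby $(\lambda,\gamma)$ and all small $\rho$.

### B. The trimer phase

Take $\lambda=1$, the Fermi energy of the free gas with two particles per period. Write

$$
\mathcal F(W,1)=-\tfrac43+W^2/\gamma-G(W),\qquad G(0)=0.
$$

*The minimizers are nonzero.* Use a trial state that mixes each momentum $k\in(0,1)$ with $k+1$, and $-k$ with $-k-1$. These pairs are disjoint, so

$$
G(W)\ge2\int_{1/2}^{3/2}\left(\sqrt{y^2+W^2}-y\right)dy=W^2\ln3-O(W^4).
$$

For $\gamma>1/\ln3$, the point $W=0$ is not a minimizer.

*The minimizers are smaller than 2.* The sharp Lieb–Thirring inequality [11] states that the negative eigenvalues of $-\partial^2-\mathcal V$ on the line obey $\sum_j|E_j|^{3/2}\le\frac3{16}\int\mathcal V^2$. Apply it to $\mathcal V=\frac73+2W\cos\varphi$, restricted to many periods. Per period this gives

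$$
\int\left(\tfrac73-E\right)_+^{3/2}d\mathcal N_W(E)\le\frac{3\pi}8\left(\frac{49}9+2W^2\right).
$$

We also have $(1-E)_+\le\frac13(\frac73-E)_+^{3/2}$, since the two sides are tangent at $E=-\frac53$. Hence

$$
G(W)\le\frac{49\pi}{72}-\frac43+\frac\pi4W^2<0.81+\frac\pi4W^2.
$$

A minimizer satisfies $W^2/\gamma\le G(W)$. For $\gamma\le1$ this implies $W^2<0.81/(1-\pi/4)<4$.

*The Fermi level lies in the second gap for $0<W<2$.* Put $\beta=2W/3$ and consider the Whittaker–Hill operator $M_W+\beta^2\sin^2\varphi$ [12]. Let $c_0\in(0,1)$ solve $c_0=2\beta(1-c_0^2)$. Direct differentiation gives two periodic eigenfunctions:

$$
\sin\varphi\;e^{\beta\cos\varphi}\quad\text{with } E=1,\qquad(\cos\varphi-c_0)\,e^{\beta\cos\varphi}\quad\text{with } E=1+2\beta c_0.
$$

Each has two zeros per period. By the oscillation theorem [12], their energies are the edges of the second gap.

Now remove the term $\beta^2\sin^2\varphi$. By the min–max principle, the lower edge decreases strictly and the upper edge decreases by at most $\beta^2$. The second gap of $M_W$ therefore contains $[1,1+\Gamma)$, where

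$$
\Gamma=2\beta c_0-\beta^2=\tfrac12\left(\sqrt{1+16\beta^2}-1\right)-\beta^2.
$$

This is positive for $0<\beta^2<3$, and here $\beta<4/3$. This proves Theorem 2(a). ∎

### C. Larger multimers

For large $W$, write $M_W=W(-\hbar^2\partial_\varphi^2-2\cos\varphi)$ with $\hbar=W^{-1/2}$. Define

$$
S(\epsilon)=\frac1\pi\int_{-\pi}^\pi(\epsilon+2\cos\varphi)_+^{1/2}\,d\varphi.
$$

We use the Bohr–Sommerfeld rule with its first correction [13]. For the bands $j=0,1,\dots$ below the energy $W$, every energy in band $j$ equals

$$
W\left[\epsilon_0(s_j)+\hbar^2\epsilon_2(s_j)+O(\hbar^3)\right],\qquad s_j=\hbar\left(j+\tfrac12\right),
$$

uniformly in $j$. Here $\epsilon_0=S^{-1}$, and both $\epsilon_0$ and $\epsilon_2$ are smooth down to $s=0$. These bands lie well below the barrier at $2W$, so tunneling is absorbed in the remainder.

Let $\mathcal E(W,j)$ be the energy per period of $j$ filled bands. Put $W=\gamma^2w$ and $j=\gamma y$. The Euler–Maclaurin formula gives

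$$
\frac{W^2}\gamma+\mathcal E(W,j)=\gamma^3\Phi(w,y)+\gamma\,\Phi_2(w,y)+O(1), \tag{12}
$$

where $\Phi_2$ is smooth and

$$
\Phi(w,y)=w^2+w^{3/2}\int_0^{y/\sqrt w}\epsilon_0(s)\,ds.
$$

We have $\partial_y^2\Phi>0$. The minimum over $y$ lies at $y=\sqrt w\,S(0)$ and equals $w^2-aw^{3/2}$, with

$$
a=\frac2{3\pi}\int_{-\pi}^\pi(2\cos\varphi)_+^{3/2}\,d\varphi.
$$

Thus $\Phi$ has a unique, nondegenerate minimum at

$$
\sqrt{w_0}=\frac{3a}4,\qquad y_0=\frac{3a}{4}S(0)=\frac8{3\pi}.
$$

The last value follows from $\int\cos^{1/2}\varphi\,d\varphi\int\cos^{3/2}\varphi\,d\varphi=4\pi/3$, with both integrals over $(-\frac\pi2,\frac\pi2)$.

For bounded $\lambda$ and $\gamma\to\infty$, Weyl's law gives $\mathcal F/\gamma^3\to w^2-aw^{3/2}$ locally uniformly. The continuum form of (11) excludes large $w$. All minimizers therefore approach $(w_0,y_0)$, where (12) applies.

Near that point, let $\phi(y)=\min_w(\Phi+\gamma^{-2}\Phi_2)$. For large $\gamma$ we have $\phi''\ge2c>0$ and $\phi'(y_0)=O(\gamma^{-2})$. Choose

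$$
\gamma=\frac p{y_0}=\frac{3\pi p}8,\qquad \lambda=\gamma^2\phi'(y_0)=O(1).
$$

Then the numbers $B_j=\min_W[W^2/\gamma+\mathcal E(W,j)-\lambda j]$ satisfy

$$
B_j-B_p\ge c\,\gamma\,(j-p)^2-O(1). \tag{13}
$$

The bands have width $O(1)$ and spacing of order $\gamma$. Consequently,

$$
\mathcal F(W,\lambda)=\min_j\left[W^2/\gamma+\mathcal E(W,j)-\lambda j\right]+O(1).
$$

At a minimizer $W$ of $\mathcal F$, (13) forces this minimum to occur at $j=p$, with value $B_p+O(1)$. The choices $j=p\pm1$ cost at least $c\gamma-O(1)$ more.

These two costs are the distances from $\lambda$ to the mean energies of the first empty band and the last filled band. For large $p$ they exceed the band widths, so $\lambda$ lies in the $p$th gap. This proves Theorem 2(b). ∎

### D. Phase diagram

We now locate the regimes that surround the trimer plateau. The bounds in this subsection do not require low density. Below, $u$ is the amplitude of Sec. II D, and (4) is applied to the heavy species with all traces taken per site.

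*Small $\kappa$: compressible mixture.* Let $\xi_k=-2\cos k-\mu$ with $\mu=-2\cos\pi\nu$, and define

$$
\chi^\sharp=\int_{-\pi}^\pi\frac{dk}{2\pi}\,\frac1{|\xi_k|+|\xi_{k+Q}|}.
$$

This is finite for $\nu\ne\rho,\,1-\rho$. Equation (4) and the Cauchy–Schwarz inequality give $u^2\le\chi^\sharp K$. Therefore

$$
F(V)-F(0)\ge K-2Vu+\frac{V^2}\kappa\ge V^2\left(\frac1\kappa-\chi^\sharp\right).
$$

For $\kappa<1/\chi^\sharp$ the only minimizer is $V=0$. Near this density $f(\nu)=-(2/\pi)\sin\pi\nu$, so there is neither a plateau nor phase separation at order $\eta$.

*Large $\kappa$: phase separation.* Suppose that a minimizer has density $0<\nu<2/\pi^2$. Its hopping energy is at least $-2\nu$, and $u\le\nu$. Hence

$$
\omega\ge-\nu b,\qquad b=2+\mu+\kappa\nu.
$$

Since $\omega\le0$, we have $b\ge0$.

As a competitor, take $V=\kappa/\pi$ and occupy the sites where $\cos(Qx+\theta)>0$. Averaging over $\theta$ gives $\omega\le-\mu/2-\kappa/\pi^2$. Eliminating $\mu$ between the two bounds,

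$$
\kappa\left(\frac1{\pi^2}-\frac\nu2\right)\le1-b\left(\frac12-\nu\right)\le1. \tag{14}
$$

For larger $\kappa$, the density $\nu$ is phase separated.

At low density and $\nu=2\rho$, lowering $\eta$ thus takes the system through the following regimes:

| Range of $\kappa$ | Limiting equation of state |
|---|---|
| $\kappa<1/\chi^\sharp$ | compressible mixture |
| $\kappa=4\pi^2\rho\gamma$ with $1/\ln3<\gamma\le1$ | trimer plateau |
| $\kappa>(\pi^{-2}-\rho)^{-1}$ | phase separation |

The ranges are sufficient conditions and do not give the exact boundaries. At low density, and in the sense of (9), they select the first scenario of Ref. [3]: the trimer region extends to $U=\eta=0$.

*High density.* Let $\delta=1-2\rho$ be the density of heavy holes at $\nu=2\rho$, and assume $\delta\le1/30$. This corresponds to a total density $n=3\rho\ge1.45$. By particle–hole symmetry, we may treat the holes as particles, and (14) holds with $\nu$ replaced by $\delta$. A minimizer of this density therefore requires $\kappa<12$.

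A plateau also requires a minimizer with $V>0$, because $V=0$ gives this density at only one value of $\mu$. Let $\delta'$ be the density of holes with $|k|\ge\pi\rho$. At least one of the momenta $k$ and $k+Q$ always lies in this region, so Cauchy–Schwarz gives $u^2\le4\delta\delta'$.

The kinetic energy above that of the free sea of density $\delta$ satisfies

$$
K\ge c_1\delta',\qquad c_1=2\cos\pi\delta-2\cos\pi\rho>1.88.
$$

Comparison with the free sea now gives

$$
0\ge K-2Vu+\frac{V^2}\kappa\ge V^2\left(\frac1\kappa-\frac{4\delta}{c_1}\right).
$$

This requires $\kappa>14$, a contradiction. For $1.45\le n<1.5$ there is thus no trimer plateau at any $\kappa$. This agrees qualitatively with the disappearance of the trimer region at high density in Ref. [3].

### E. Density correlations and effective behavior

Consider the Hubbard ground state on a plateau of Theorem 2, and let $\overline{|A|^2}=L^{-1}\sum_x\langle|A_x|^2\rangle$. We take $U\to0$ and then $\ell\to\infty$.

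Theorem 1 and (7) give $\langle\mathcal H\rangle/L\le\omega(\kappa)+o(1)$. Subtracting (8), written at a smaller coupling $\kappa'$, we find

$$
(\kappa-\kappa')\,\overline{|A|^2}\ge\omega(\kappa')-\omega(\kappa)-o(1)\ge V'^2\left(\frac1{\kappa'}-\frac1\kappa\right)-o(1),
$$

where $V'$ is a minimizer at $\kappa'$. Letting $\kappa'\to\kappa$ gives

$$
\liminf\ \overline{|A|^2}\ge(V_{\min}/\kappa)^2>0, \tag{15}
$$

where $V_{\min}$ is the smallest minimizer at $\kappa$.

The heavy structure factor therefore has a finite weight concentrated at $2k_\uparrow=2k_\downarrow/p$. For trimers, this is the wave vector observed in Ref. [3]. It follows here from the microscopic Hamiltonian, without preformed pairs.

The rest of this subsection is interpretation and is not proved. For irrational $\rho$, the energy does not depend on $\theta$, so the wave can slide. We expect a single-mode Luttinger liquid, while a rational $\rho$ may pin the wave into a crystal. The stiffness comes from the light fermions and the inertia from the heavy ones. At low density the Luttinger-liquid relations then give $K_{\rm eff}\simeq\sqrt{\eta/p}\ll1$, which places this liquid far from multimer superfluidity.

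## IV. Conclusions

We have determined the equation of state of the asymmetric Hubbard chain exactly in the limit $U\to0$ with $\eta\propto U^2\ln(1/|U|)$. The light fermions fix the period of a density wave, and the heavy fermions fill $p$ bands of that wave. This produces plateaus at $n_\downarrow=p\,n_\uparrow$ that are stable against phase separation, for trimers and for all sufficiently large $p$. Mode locking therefore does not need a strong interaction, although the locking operator is irrelevant at the free point.

Several questions remain open. We have not proved an exact cusp of the energy at fixed $U$. A gap much smaller than $\eta$ would be invisible in (3), so the true onset of locking may lie at smaller $\kappa$. Intermediate densities and the remaining values of $p$ require only the minimization of (3), which we have not carried out. Finally, the corrections vanish only logarithmically, so our results should not be compared quantitatively with DMRG data at $|U|\gtrsim1$.

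## References

1. E. Burovski, G. Orso and Th. Jolicoeur, Phys. Rev. Lett. **103**, 215301 (2009).
2. G. Orso, E. Burovski and Th. Jolicoeur, Phys. Rev. Lett. **104**, 065301 (2010).
3. G. Roux, E. Burovski and Th. Jolicoeur, Phys. Rev. A **83**, 053618 (2011); arXiv:1103.2941.
4. M. Dalmonte *et al.*, Phys. Rev. A **85**, 063608 (2012); arXiv:1203.5999.
5. J. K. Freericks, Ch. Gruber and N. Macris, Phys. Rev. B **53**, 16189 (1996); arXiv:cond-mat/9602042.
6. J. Givois, A. Tononi and D. S. Petrov, SciPost Phys. **14**, 091 (2023); arXiv:2207.04742.
7. E. Pazy and A. Vardi, Phys. Rev. A **72**, 033609 (2005); arXiv:cond-mat/0408269.
8. V. Bach, J.-M. Barbaroux, B. Helffer and H. Siedentop, Commun. Math. Phys. **201**, 445 (1999); R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Duke Math. J. **162**, 435 (2013).
9. J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); E. H. Lieb, J. Math. Phys. **7**, 1016 (1966).
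10. R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982); F. Delyon and B. Souillard, Commun. Math. Phys. **89**, 415 (1983).
11. E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.
12. W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
13. B. Helffer and D. Robert, Ann. Inst. H. Poincaré Phys. Théor. **41**, 291 (1984); Y. Colin de Verdière, Ann. Henri Poincaré **6**, 925 (2005).
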